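# All-or-Nothing Melting of Dipolar Clusters in Separated Tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heated bound system may shed fragments one after another, or it may fall apart at once. We study this alternative for dipoles at the magic angle in $M$ tubes with $N$ particles each, using the full quantum Hamiltonian in the limit of a shallow trap. For all $M$, $N$ and dipole strengths, we prove that a cluster containing only part of a tube is exponentially rare. Dimers and simple chains therefore never dominate if $N\ge2$. We then show that the system melts directly into free particles, and find the melting curve, for two tubes at any strength, for any number of tubes at weak or strong coupling, and for the ten-dipole system previously studied numerically. If the tilt is rapidly alternated, one-step melting holds for all parameters.

## 1. Introduction

To describe a cold gas, one has to know which of its bound states are populated. Dipoles in parallel tubes make this a hard question, because the attraction between tubes supports many different clusters [1,2].

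Armstrong, Jensen, Volosniev and Zinner [3] addressed it at the magic angle, where dipoles in the same tube do not interact. They considered five tubes with one or two particles each, estimated the energies with an oscillator model, and neglected the interaction between clusters. They found a rapid change from the fully bound state to free particles and dimers, in which few of the 119 ten-particle configurations take part. Larger systems were left open. Related work on layers [4,5] also uses approximate energies.

Two other lines of work are close to ours. For dilute classical gases, Jansen, König and Metzger [6] reduced cluster abundances to a problem about ground state energies. Jansen [7] showed that the energy of $k$ particles divided by $k-1$ decides whether an intermediate molecular gas appears. For bosons with contact attraction, Herzog, Olshanii and Castin [8] found a direct transition between the fully bound state and an atomic gas, using the exactly known energies in an ideal mixture of clusters. For dipoles the energies are unknown and the potential changes sign, so the required comparisons between clusters have to be proved.

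In this paper we prove such comparisons and apply them to the exact Gibbs state in a shallow trap. Neither approximation of Reference [3] is made. Our first result, that only clusters made of full tubes survive, holds for all parameters. Our second result is one-step melting. For a static field and $M\ge3$ it leaves a range of intermediate couplings open.

Section 2 derives the energy inequalities, and Section 3 connects energies to probabilities. Section 4 contains the results, and Section 5 concludes.

## 2. Binding Energies of Clusters

We set $\hbar$, $k_B$, the mass and the tube spacing to one. The system $\Lambda$ has $\mathcal N=MN$ distinguishable particles, with $N$ in each of $M\ge2$ adjacent tubes. A subset $A$ has the Hamiltonian

$$H_A=-\frac12\sum_{i\in A}\partial_i^2+\sum_eV_{n_e}(x_e).\tag{1}$$

Here $e=(i,j)$ runs over the pairs in $A$ for which $i$ lies $n_e\ge1$ tubes above $j$, and $x_e=x_i-x_j$. For a static field at the magic angle $\phi_m$ and a dipole strength $U>0$ [3],

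$$V_n(x)=-\frac U{n^3}\,w\!\left(\frac xn\right),\qquad w(x)=\frac{1+2\sqrt2\,x}{(1+x^2)^{5/2}}.\tag{2}$$

The function $w$ has a unique maximum $v\simeq1.4932$ at $x_m=(3\sqrt{17}-5)/(16\sqrt2)$, where $k_0=-w''(x_m)\simeq8.69$.

We also consider a field that alternates rapidly between $\phi_m$ and $\pi-\phi_m$, in the spirit of Reference [9]. We model it by the time average, which is the even part of Equation (2):

$$V_n^{\rm av}(x)=-\frac{Un^2}{(n^2+x^2)^{5/2}}=-\frac{2U}{3\pi}\int_0^\infty q^2K_2(nq)\cos(qx)\,dq.\tag{3}$$

The Bessel function $K_2$ is positive and decreasing. The in-tube interaction is still zero.

Define the binding energy and, for $|A|\ge2$, the binding energy per link,

$$B(A)=-\inf\operatorname{spec}H_A,\qquad \varepsilon(A)=\frac{B(A)}{|A|-1}.$$

For $j$ adjacent full tubes we write $B_j$ and $\varepsilon_j$. In particular $B_1=0$.

We call $A$ *bound* if $B(A)>B(A')+B(A\setminus A')$ for every splitting into two nonempty parts. By the HVZ theorem and standard results [10], the relative motion then has an isolated, nondegenerate, positive and exponentially decaying ground state. Two dipoles in adjacent tubes are always bound, since $\int V_1\,dx=-4U/3<0$ [11].

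### 2.1. Adding a Particle

Let $A$ be bound, let $i\in A$, and let $i'\notin A$ be in the same tube as $i$. For either field,

$$B(A+i')+B(A-i)>2B(A).\tag{4}$$

To prove this, write the ground state as $\psi(x,Y)=\varphi(Y)\chi(x,Y)$ with $\int\chi^2dx=1$. Here $x$ is the position of $i$, and $Y$ denotes the other positions. All functions are translation invariant, so one coordinate in $Y$ is held fixed in integrals.

Since $\int\chi\nabla_Y\chi\,dx=0$, the energy splits as $-B(A)=\mathcal E+D$, where

$$\mathcal E=\langle\varphi|H_{A-i}|\varphi\rangle,\qquad D=\int\varphi^2\left[\tfrac12(\partial_x\chi)^2+\tfrac12|\nabla_Y\chi|^2+W\chi^2\right],$$

and $W$ is the interaction of $i$ with the rest. Now take $\Psi=\varphi(Y)\chi(x,Y)\chi(x',Y)$. The cross terms again vanish, and $i$ does not interact with $i'$, so $\Psi$ has energy $\mathcal E+2D$. Therefore

$$-B(A+i')\le-2B(A)-\mathcal E\le-2B(A)+B(A-i).$$

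If equality held, $\varphi$ and $\Psi$ would be ground states too, and hence smooth. Combining the Schrödinger equations for $\varphi$, $\psi$ and $\Psi$ would give

$$\nabla_Y\ln\chi(x,Y)\cdot\nabla_Y\ln\chi(x',Y)=0.$$

At $x=x'$ this says that $\chi$ does not depend on $Y$. Translation invariance then makes $\chi$ constant, which contradicts its normalization.

### 2.2. Adding a Tube

For the averaged field we use Ginibre's duplication argument [12]. Versions for Gaussian measures and for one-body Schrödinger operators appear in References [13,14].

Put the particles in a trap $\omega^2x^2/2$ at temperature $T=1/\beta$. By the Feynman–Kac formula, the partition function is

$$Z_A=z^{|A|}\Big\langle\exp\Big[-\sum_e\int_0^\beta V_{n_e}(x_e(\tau))\,d\tau\Big]\Big\rangle_0,\qquad z=\frac1{2\sinh(\beta\omega/2)}.\tag{5}$$

The average is over the centered Gaussian measure of closed oscillator paths $\gamma$.

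For the potential (3), the exponent is a superposition of terms $\cos\ell(\gamma)$ with positive weights, where each $\ell$ is linear. Let $W,X,Y$ be any such superpositions. Then $\langle Xe^W\rangle_0\ge0$, because a product of cosines is a positive sum of cosines and $\langle\cos\ell\rangle_0>0$.

The covariance of $X$ and $Y$ with weight $e^W$ is also nonnegative. It is a positive multiple of $\langle(X-X')(Y-Y')e^{W+W'}\rangle_0$, where primes refer to an independent copy $\gamma'$. The paths $\gamma_\pm=(\gamma\pm\gamma')/2$ are independent and identically distributed, and

$$\cos\ell(\gamma)+\cos\ell(\gamma')=2\cos\ell(\gamma_+)\cos\ell(\gamma_-),$$
$$\cos\ell(\gamma)-\cos\ell(\gamma')=-2\sin\ell(\gamma_+)\sin\ell(\gamma_-).$$

After the exponential is expanded, each term is a positive multiple of $\langle f(\gamma_+)f(\gamma_-)\rangle_0=\langle f\rangle_0^2$.

Thus $\ln\langle e^{W+sX+tY}\rangle_0$ has nonnegative first derivatives and a nonnegative mixed derivative for $s,t\ge0$. We let $\beta\to\infty$ and then $\omega\to0$. The first property shows that $B^{\rm av}$ cannot decrease when a Fourier weight increases. The two properties together give

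$$B^{\rm av}(A\cup A')+B^{\rm av}(A\cap A')\ge B^{\rm av}(A)+B^{\rm av}(A').$$

Here $W$ collects the pairs in $A\cap A'$, while $X$ and $Y$ collect the other pairs of $A$ and $A'$. The remaining pairs of the union only increase the left side.

We need three consequences. For $j\ge2$, any set $S$ of $j$ full tubes, and $\lambda\ge1$,

$$B^{\rm av}_{j+1}+B^{\rm av}_{j-1}\ge2B^{\rm av}_j,\qquad B^{\rm av}(S)\le B^{\rm av}_j,\qquad B^{\rm av}(A;\lambda U)\le\lambda^2B^{\rm av}(A;U).\tag{6}$$

The first uses two overlapping blocks of $j$ tubes. The second holds because closing gaps increases $K_2(nq)$. For the third, rescale lengths by $\lambda$. This extracts a factor $\lambda^2$ and leaves the weights $U(\lambda q)^2K_2(n\lambda q)$, which are smaller than $Uq^2K_2(nq)$ because $(q^2K_2)'=-q^2K_1<0$.

### 2.3. Bounds for the Static Field

**Weak coupling.** If $\theta=\sqrt{\mathcal NU}\le1/2$, then

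$$B^{\rm av}(A)\le B(A)\le(1+14\theta)B^{\rm av}(A).\tag{7}$$

The left inequality holds because $B$ is a convex and even function of the coefficient of the odd part of $V_n$.

For the right inequality, write the odd part as $g'$, with $g=\frac{2\sqrt2}3Un(n^2+x^2)^{-3/2}$. Note that $g^2\le U|V_n^{\rm av}|$. Integration by parts gives

$$|\langle g'(x_e)\rangle|\le\delta\|\partial_i\psi\|^2+\langle g^2\rangle/\delta .$$

Summing over pairs with $\delta=\theta/(2\mathcal N)$ yields $H_A\ge(1-\theta)H_{\rm kin}+(1+2\theta)\sum_eV^{\rm av}_{n_e}$. Equation (6) then gives the factor $(1+2\theta)^2/(1-\theta)\le1+14\theta$.

**Reduction to pairs.** We use a decomposition of the optimized Hall–Post type, reviewed in Reference [15]. Write $x_e=\mathbf a_e\cdot\mathbf x$, so that $|\mathbf a_e|^2=2$. Choose weights $k_e>0$ on a set of pairs that connects $A$, and define

$$L=\sum_ek_e\mathbf a_e\mathbf a_e^T,\qquad r_e=\mathbf a_e^TL^{-1/2}\mathbf a_e,\qquad c_e=k_er_e^2,\qquad\mathbf t_e=L^{-1/2}\mathbf a_e/r_e .$$

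Inverses act on the relative coordinates. The sum $\sum_ec_e\mathbf t_e\mathbf t_e^T$ is the projector on these coordinates, so the relative kinetic energy equals $-\frac12\sum_ec_e(\mathbf t_e\cdot\nabla)^2$. Since $\mathbf t_e\cdot\mathbf a_e=1$,

$$-B(A)\ge\sum_{e\ \rm chosen}\inf\operatorname{spec}\Big(-\frac{c_e}2\partial_x^2+V_{n_e}\Big)-\sum_{e\ \rm not\ chosen}\frac{Uv}{n_e^3}.\tag{8}$$

Taking the trace of the projector and using $|\mathbf t_e|^2\ge1/2$ gives $\sum_ec_e\le2(|A|-1)$.

**Strong coupling.** Let $A$ occupy at least two tubes, and choose $k_e=k_0U/n_e^5$ for all pairs. There is a constant $C_0$, independent of $A$ and $U$, such that

$$|B(A)-\Phi(A)|\le C_0(|A|-1),\qquad\Phi(A)=\sum_e\frac{Uv}{n_e^3}-\frac12\operatorname{Tr}\sqrt L .\tag{9}$$

For the upper bound on $B$, put $h=\operatorname{sgn}(x-x_m)\sqrt{v-w}$ and $h_0=\sqrt{k_0/2}$. There are constants $h_1$ and $h_2>0$ with $h'\ge h_0+h_1h-h_2h^2$. This follows from Taylor's theorem near $x_m$. Elsewhere, $h'$ is bounded and $|h|$ is bounded away from zero.

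Every smooth real $f$ satisfies $-\kappa\partial_x^2\ge\sqrt\kappa f'-f^2$. The choice $f=(1-h_2\sqrt\kappa)h+h_1\sqrt\kappa/2$ gives

$$-\kappa\partial_x^2-w\ge-v+h_0\sqrt\kappa-C_1\kappa,\qquad C_1=h_0h_2+h_1^2/4,$$

when $h_2\sqrt\kappa\le1$. For larger $\kappa$ this inequality is trivial. Insert it in Equation (8) with $\kappa=c_en_e/(2U)$. The square-root terms add up to $\frac12\sum_ek_er_e=\frac12\operatorname{Tr}\sqrt L$, and the errors add up to at most $C_1(|A|-1)$.

For the lower bound on $B$, use the Gaussian ground state of the springs $k_e$ as a trial function. In this state $x_e$ has mean $n_ex_m$ and variance $r_e/2$. In the Taylor expansion of $w$ the cubic term averages to zero. The fourth-order remainder costs at most $c_e\max|w''''|/(32k_0)$ per pair, which proves Equation (9).

## 3. Abundances of Clusters

We now consider the trapped system with either field, and write

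$$z=e^{\beta\mu},\qquad\text{so that}\qquad\mu\simeq T\ln(T/\omega).$$

The quantity $\mu$ is the free energy gained when one more fragment moves independently. By the *shallow-trap limit* we mean $\beta\to\infty$ at fixed $M,N,U$, with $\mu$ in any fixed compact interval of $(0,\infty)$. Thus $\omega\to0$, and $T$ is of order $1/\ln(1/\omega)$. All estimates are uniform on this interval.

Clusters are defined by a position measurement. We link two particles if $|x_i-x_j|\le R=\beta^2$, a length far above the size of a bound state and far below that of the cloud. The connected groups form a partition $P$ of $\Lambda$. Let $F_P$ be its probability in the exact Gibbs state, and put

$$G(P)=\sum_{A\in P}B(A)+\mu|P|.$$

We show that

$$F_P\le\exp\{-\beta[\max G-G(P)]+o(\beta)\}.\tag{10}$$

This is a quantum, finite-particle counterpart of the classical reduction in Reference [6].

The measured positions are the points $x_i(0)$ of the paths in Equation (5). The displacement $x_i(\tau)-x_i(0)$ has Fourier variances proportional to $(\nu^2+\omega^2)^{-1}$ at the nonzero Matsubara frequencies $\nu$. Its covariance is therefore below that of a Brownian bridge. By Anderson's inequality [16], lowering a Gaussian covariance increases the probability of every symmetric convex set. A displacement above $R/4$ thus has probability at most $2\mathcal Ne^{-\beta^3/8}$. Since the potential is bounded, these paths are negligible on every exponential scale.

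On the other paths, different clusters stay at least $R/2$ apart. Their interaction contributes $O(\beta R^{-4})=o(1)$ to the exponent. Separating the center of mass of each cluster, we obtain, up to the negligible paths,

$$Z_\Lambda F_P\le(1+o(1))\prod_{A\in P}z\operatorname{Tr}\big(\mathbf 1_Ae^{-\beta H^{\rm rel}_A}\big).$$

Here $H_A^{\rm rel}\ge-B(A)$ includes the trap, and $\mathbf 1_A$ restricts to connected positions. The kernel of $e^{-H_A^{\rm rel}}$ is bounded uniformly in $\omega$, so

$$\operatorname{Tr}\big(\mathbf 1_Ae^{-\beta H_A^{\rm rel}}\big)\le e^{(\beta-1)B(A)}\operatorname{Tr}\big(\mathbf 1_Ae^{-H_A^{\rm rel}}\big)\le{\rm const}\cdot R^{|A|-1}e^{\beta B(A)}.\tag{11}$$

For a lower bound on $Z_\Lambda$, take any $P$ and let $V_{\rm int}$ be the interaction between its clusters. The Peierls–Bogoliubov inequality gives

$$Z_\Lambda\ge e^{-\beta\langle V_{\rm int}\rangle}\prod_{A\in P}Z_A,$$

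with the average taken for decoupled clusters. Their centers of mass are independent Gaussians of variance at least $T/(\mathcal N\omega^2)$. Since $V_n$ is integrable, $\beta\langle V_{\rm int}\rangle=O(\beta^{3/2}\omega)\to0$. Keeping only the relative ground state gives $Z_A\ge ze^{\beta B(A)-o(\beta)}$. Equation (10) follows.

**The melting curve.** Suppose that

$$\varepsilon(A)<\varepsilon(\Lambda)\quad\text{for every }A\subsetneq\Lambda\text{ with }|A|\ge2.\tag{12}$$

If $P$ is neither fully bound nor fully free, then

$$G(P)-\mu\mathcal N<(\mathcal N-|P|)[\varepsilon(\Lambda)-\mu]\le\max\{0,(\mathcal N-1)[\varepsilon(\Lambda)-\mu]\}.$$

The right side is attained by one of the two extreme partitions, so $F_P$ is exponentially small.

The free partition has weight $z^{\mathcal N}(1+o(1))$. Its interactions are negligible, and independent particles are linked only with probability $O(R\omega\sqrt\beta)$.

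Condition (12) also implies that $\Lambda$ is bound. The trap raises its relative ground state energy by $O(\omega^2)$ and lowers no level. The gap therefore persists, and the ground state converges to the untrapped one. Estimating the excited states as in Equation (11), we find the weight $ze^{\beta B(\Lambda)}(1+o(1))$ for the fully bound partition. Hence

$$F_{\rm bound}=\frac1{1+z^{\mathcal N-1}e^{-\beta B(\Lambda)}}+o(1),\qquad F_{\rm free}=1-F_{\rm bound}+o(1).\tag{13}$$

**Bosons.** Let $\rho$ be the positive kernel of $e^{-\beta H}$, and let $\pi$ permute particles within tubes. The Cauchy–Schwarz inequality gives $0\le\rho(\mathbf x,\pi\mathbf x)\le\rho(\mathbf x,\mathbf x)$. Symmetrization thus changes probabilities by at most a factor $(N!)^M$. All statements about exponential suppression, and the transition point $\mu=\varepsilon(\Lambda)$, carry over to bosons.

## 4. Results and Discussion

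### 4.1. Clusters Consist of Full Tubes

**Result 1.** *Take either field and any $M$, $N$ and $U$. In the shallow-trap limit, the probability that a cluster of two or more particles contains some but not all particles of a tube is exponentially small in $\beta$.*

By Equation (10), it suffices to show that a maximizer $P$ of $G$ has no such cluster. Every cluster of $P$ with two or more particles is bound, since otherwise splitting it would gain $\mu>0$. Suppose that $i\in A$ with $|A|\ge2$, and that a particle $i'$ of the same tube lies in another cluster $A'$.

If $|A'|\ge2$, form two partitions: one by moving $i'$ to $A$, and one by moving $i$ to $A'$. If $A'=\{i'\}$, form one by attaching $i'$ to $A$, and one by setting $i$ free.

In both cases the two new partitions have $|P|$ clusters on average. By Equation (4), their average binding energy is strictly larger than that of $P$. One of them therefore has larger $G$, a contradiction. ∎

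For $N\ge2$, this excludes dimers, chains with one particle per tube, and all other partly filled structures. It accounts for the observation in Reference [3] that most configurations stay empty. It also shows that the sizable dimer fraction found there for ten dipoles disappears as the trap is opened.

The proof also simplifies condition (12). If $A$ maximizes $\varepsilon$, then $A$ together with free particles maximizes $G$ at $\mu=\varepsilon(A)$. So $A$ consists of full tubes, and **it is enough to check (12) for unions of full tubes**.

### 4.2. Melting in One Step

**Result 2.** *Condition (12) holds for the averaged field for all $M$, $N$ and $U$. For the static field it holds in each of the following cases, where $u_0,u_1>0$ are absolute constants:*

- *(a) $M=2$, with any $N$ and $U$;*
- *(b) $NU\le u_0M^{-5}$;*
- *(c) $NU\ge u_1M^2$;*
- *(d) $M=5$, $N=2$ and $5\le U\le10$.*

*In all these cases, every intermediate configuration is exponentially rare in the shallow-trap limit, and the melting curve is given by Equation (13).*

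For $M=2$, a proper union of full tubes is a single tube, which has no binding energy. This proves (a) for both fields. From now on $M\ge3$.

We use an elementary fact. Let $b_1=0$, and suppose that the increments $\Delta_j=b_{j+1}-b_j$ do not decrease. Then their running mean $b_j/(j-1)$ does not decrease, and

$$\frac{b_M}{M-1}-\frac{b_{M-1}}{M-2}=\frac{\sum_{j=1}^{M-2}(\Delta_{M-1}-\Delta_j)}{(M-1)(M-2)}\ge\frac{\Delta_{M-1}-\Delta_1}{(M-1)(M-2)}.\tag{14}$$

**Averaged field.** By Equation (6), only adjacent tubes need to be considered, and Equation (14) applies to $b_j=B_j^{\rm av}$. Write

$$\varepsilon_j^{\rm av}=\frac{b_j}{j-1}\cdot\frac{j-1}{Nj-1}.$$

Both factors are positive and nondecreasing for $j\ge2$. For $N\ge2$ the second factor gives

$$\frac{\varepsilon^{\rm av}_M}{\varepsilon^{\rm av}_{M-1}}\ge1+\frac{N-1}{(M-2)(NM-1)}\ge1+\frac1{2M^2}.$$

For $N=1$, take the trial function $\psi(x_2-x_1)\psi(x_3-x_2)$, where $\psi$ is the dimer ground state. The kinetic cross term vanishes and $V_2^{\rm av}<0$, so $b_3>2b_2$. The right side of Equation (14) is then positive. This proves (12) for the averaged field.

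**Weak coupling.** For $N=1$ we first need a quantitative margin. The inequality $\max|\psi|^2\le\|\psi\|\,\|\psi'\|$ gives $b_2\le4U^2/9$. Now use $\psi\propto e^{-2U|x|/3}$ in the trial function above. As $U\to0$, the two links contribute a binding energy $8U^2/9$ and the outer pair $U^2/9$, up to $o(U^2)$. Thus $b_3\ge(1-o(1))U^2$, and $\Delta_1\le\frac56\Delta_2$ for small $U$.

For $N=1$ we also have $\Delta_{M-1}\ge\varepsilon^{\rm av}_{M-1}$. Equation (14) and the estimate for $N\ge2$ therefore give, for every $N$ and small $U$,

$$\varepsilon_M^{\rm av}\ge\Big(1+\frac1{6M^2}\Big)\varepsilon_{M-1}^{\rm av}.$$

By Equation (7), condition (12) holds for the static field when $14\sqrt{MNU}<1/(6M^2)$. This proves (b).

**Strong coupling.** Assume $NU\ge9M^2$, and let $\Phi_j$ be the value of $\Phi$ for $j$ adjacent full tubes, with $\Phi_1=0$.

For $j+1\ge3$ tubes, split $L=W+X+Y+D$. Here $W$ contains the pairs in the inner tubes, $X$ and $Y$ join the two end tubes to the inner ones, and $D$ joins the end tubes to each other. Then

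$$\operatorname{Tr}\sqrt{W+X+Y}+\operatorname{Tr}\sqrt W\le\operatorname{Tr}\sqrt{W+X}+\operatorname{Tr}\sqrt{W+Y}.$$

To see this, add a small multiple of the identity to $W$. The derivative of $\operatorname{Tr}\sqrt{W+sX}$ is $\frac12\operatorname{Tr}[X(W+sX)^{-1/2}]$. It decreases when $Y$ is added, because $t^{-1/2}$ is operator decreasing.

By concavity, adding $D$ raises $\frac12\operatorname{Tr}\sqrt L$ by at most $\frac14\sum_{e\in D}k_er_e$, with $r_e$ evaluated for $L'=W+X+Y$. The Cauchy–Schwarz inequality gives $r_e^2\le2\,\mathbf a_e^TL'^{-1}\mathbf a_e$. This quadratic form is the effective resistance in the network with conductances $k_e$. Spreading a unit current evenly over the pairs in adjacent tubes bounds it by $j/(Nk_0U)$. Hence

$$\Phi_{j+1}-2\Phi_j+\Phi_{j-1}\ge\frac{N^2U}{j^3}\left[v-\sqrt{\frac{k_0}{8j^3NU}}\right]\ge\frac{N^2U}{j^3}.\tag{15}$$

For $j\le M$ tubes we also have

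$$\tfrac12\operatorname{Tr}\sqrt L\le\tfrac12\sqrt{Nj\operatorname{Tr}L}\le3Nj\sqrt{NU}\le N^2U.$$

This shows that $\Phi_2>0$. It also shows that $B(S)\le\Phi_j$ for a set $S$ of $j$ full tubes with a gap. Indeed, $B(S)\le\sum_eUv/n_e^3$, and closing the gaps raises this sum by at least $\frac78vN^2U>N^2U$.

Equations (14) and (15) now give, for $2\le j<M$,

$$\frac{\Phi_M}{NM-1}-\frac{\Phi_j}{Nj-1}\ge\frac{NU}{8M^2}.$$

By Equation (9), condition (12) holds when the right side exceeds $2C_0$. This proves (c).

### 4.3. Ten Dipoles in Five Tubes

Case (d) contains the ten-particle system of Reference [3]. We prove it with explicit bounds.

**Upper bounds.** Keller's inequality [17] states that the lowest eigenvalue $-E$ of $-\partial_x^2-W$ satisfies $E^{5/2}\le\frac5{36}\int W_+^3\,dx$, where $W_+$ is the positive part of $W$. The substitution $x=\tan t$ gives, with $c=2\sqrt2/3$,

$$\int w_+^3dx=\int_{-1/3}^1(1-u^2)^5(1+23u^2)\,du+\sqrt2\Big(\frac{16c^{11}}{11}-\frac{10c^{13}}{13}\Big)<2.076 .$$

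In Equation (8), choose only the pairs in adjacent tubes, with $k_e=1$. Each contributes a binding energy of at most

$$U\Big(\frac{5\cdot2.076}{36}\Big)^{2/5}\Big(\frac{2U}{r_e^2}\Big)^{1/5}<0.699\,U^{6/5}r_e^{-2/5}.$$

For $j$ adjacent tubes, $L$ separates into modes that are odd and even within a tube. The odd mode of tube $\alpha$ has eigenvalue $2d_\alpha$, where $d_\alpha$ is its number of neighboring tubes in the cluster. The even modes are those of an open chain. For a pair joining tubes $\alpha$ and $\alpha+1$, this gives

$$r_e=\frac1{\sqrt8}\left[d_\alpha^{-1/2}+d_{\alpha+1}^{-1/2}+\frac4j\sum_{l=1}^{j-1}\sin\frac{\pi l}{2j}\,\sin^2\frac{\pi l\alpha}j\right].$$

Using $v<1.494$ for the other pairs, we obtain Table 1.

**Table 1.** Upper bounds for $j$ adjacent tubes with two particles each. The $r_e$ are rounded down.

| $j$ | $r_e$ (number of pairs) | Upper bound on $B_j$ |
|---|---|---|
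| 2 | 1.2071 (4) | $2.594\,U^{6/5}$ |
| 3 | 1.0865 (8) | $5.410\,U^{6/5}+0.747\,U$ |
| 4 | 1.0845 (8), 0.9619 (4) | $8.254\,U^{6/5}+1.716\,U$ |
| 5 | 1.0840 (8), 0.9588 (8) | $11.102\,U^{6/5}+2.778\,U$ |

For a set with gaps, we treat each run of adjacent tubes in the same way and add $0.747U$ for each pair of nonadjacent tubes. For two, three and four tubes the bounds are $0.747U$, $2.594U^{6/5}+2.25U$ and $5.410U^{6/5}+2.99U$. After division by $2j-1$, every proper union $S$ of full tubes obeys, for $U\ge1$,

$$\varepsilon(S)\le1.180\,U^{6/5}+0.246\,U.\tag{16}$$

**Lower bound.** Take the trial function $\psi\propto\exp[-5\sum_i(y_i-\bar y)^2]$. Here $y_i=x_i-0.4\,\alpha_i$, $\alpha_i$ is the tube index, and $\bar y$ is the mean of the $y_i$. Its kinetic energy is $22.5$. The variable $x_e/n_e$ is Gaussian with mean $a=0.4$ and variance $s=0.1/n_e^2$.

Writing $(1+x^2)^{-5/2}$ as a Gamma integral, we find

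$$\langle w\rangle=\int_0^\infty\frac{t^{3/2}e^{-t}}{\Gamma(5/2)}f(t)\,dt,\qquad f(t)=\frac{e^{-ta^2/\xi}}{\sqrt\xi}\Big(1+\frac{2\sqrt2\,a}\xi\Big),\qquad\xi=1+2st .$$

Since $e^{-ta^2/\xi}=e^{-a^2/(2s)}e^{a^2/(2s\xi)}$, the function $f$ is a positive combination of negative powers of $\xi$. Hence $f''''\ge0$, and the two-point Gauss–Laguerre rule underestimates the integral:

$$\langle w\rangle\ge\sum_\pm\Big(\frac12\mp\frac1{\sqrt{14}}\Big)f\Big(\frac72\pm\sqrt{\frac72}\Big).$$

For $n_e=1,2,3,4$ the right side exceeds $1.179$, $1.384$, $1.431$ and $1.448$, respectively. There are $4(5-n)$ pairs at distance $n$, so

$$\varepsilon(\Lambda)\ge(21.45\,U-22.5)/9.\tag{17}$$

At $U=5$, the bound (17) exceeds $9.41$, while (16) is below $9.38$. At $U=10$ the corresponding numbers are $21.33$ and $21.17$. The difference of the two bounds is concave in $U$, so it is positive on the whole interval. This completes the proof of Result 2. ∎

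As a check, the same two estimates for a four-particle chain at $U=10$ give $31.8<B<33.9$. The variational value reported in Reference [3] is $32.96$.

### 4.4. The Melting Temperature

In the cases of Result 2, Equation (13) places the transition at

$$T_m\ln\frac{T_m}\omega\simeq\frac{B(\Lambda)}{MN-1},\tag{18}$$

with a relative width of order $T_m/B(\Lambda)$. By Equation (9), the right side for the static field and large $N$ is asymptotic to

$$\frac{NUv}M\sum_{n=1}^{M-1}\frac{M-n}{n^3}.$$

The energy scale of melting thus grows linearly with the number of particles per tube, and the dimer energy ceases to set it.

For ten dipoles at $U=5$, Table 1 and Equation (17) give $9.41<\varepsilon(\Lambda)<10.06$. The trap of Reference [3] has $\omega=1/4$, for which Equation (18) gives $T_m$ between $3.5$ and $3.8$. The dimer binding energy there is close to 4, so this agrees with the strongest mixing reported near $0.9$ times the dimer energy. This is only a comparison, since our error estimates concern $\omega\to0$.

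## 5. Summary and Conclusions

We have determined which clusters of magic-angle dipoles can be populated in a shallow trap, starting from the full Hamiltonian. Because dipoles in one tube do not interact, the binding energy is convex in each tube's occupation. As a result, only clusters made of full tubes survive, for any system size and dipole strength.

Comparing different numbers of tubes then gives melting in a single step, at the temperature (18). We proved this for all parameters with the averaged field. With the static field we proved it for two tubes, at weak and strong coupling, and for ten dipoles in five tubes at $5\le U\le10$.

For the static field and $M\ge3$, one-step melting remains unproved at the other intermediate couplings. These include the five-particle chain at the strengths used in Reference [3]. We also kept $M$ and $N$ fixed while opening the trap, so the results do not describe an infinite system at fixed density. A natural next step is to add a repulsion within the tubes, which invalidates the proof of Equation (4) and may stabilize partly filled clusters.

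## References

1. B. Wunsch et al., Phys. Rev. Lett. **107**, 073201 (2011).
2. A. G. Volosniev et al., New J. Phys. **15**, 043046 (2013).
3. J. R. Armstrong, A. S. Jensen, A. G. Volosniev and N. T. Zinner, *Clusters in Separated Tubes of Tilted Dipoles*, arXiv:2001.07190.
4. D.-W. Wang, M. D. Lukin and E. Demler, Phys. Rev. Lett. **97**, 180413 (2006).
5. J. R. Armstrong, N. T. Zinner, D. V. Fedorov and A. S. Jensen, *Thermodynamics of Dipolar Chain Systems*, arXiv:1112.6141.
6. S. Jansen, W. König and B. Metzger, *Large deviations for cluster size distributions in a continuous classical many-body system*, arXiv:1107.3670.
7. S. Jansen, *Mayer and virial series at low temperature*, arXiv:1109.6568.
8. C. Herzog, M. Olshanii and Y. Castin, C. R. Physique **15**, 285 (2014), arXiv:1311.3857.
9. S. Giovanazzi, A. Görlitz and T. Pfau, Phys. Rev. Lett. **89**, 130401 (2002).
10. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Chapter XIII.
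11. B. Simon, Ann. Phys. **97**, 279 (1976).
12. J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).
13. J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).
14. T. Miyao, *Correlation inequalities for Schrödinger operators*, arXiv:1608.00648.
15. J.-M. Richard, A. Valcarce and J. Vijande, *Hall–Post inequalities: review and application to molecules and tetraquarks*, arXiv:1910.08295.
16. T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
17. J. B. Keller, J. Math. Phys. **2**, 262 (1961); see also R. D. Benguria and M. Loss, arXiv:math-ph/0402048.
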